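# Exact bounds on the critical parameters of the three-dimensional Ising spin glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive optimal inequalities among the universal overlap cumulants of the Ising Edwards-Anderson model. They hold at every temperature and system size, and the simplest is $U_{1111}\ge 2U_{22}-1$. The reference critical parameters of the Janus Collaboration violate two of them, by 14 and by more than 11 combined error bars. The published $U_4^*$ and $U_{22}^*$ imply $0.5362(32)\le U_{1111}^*\le 0.7681(16)$ and $0.4945(24)\le U_{111}^*\le 0.7343(15)$, which excludes the reported values $0.4714(14)$ and $0.4489(15)$. We also bound the renormalized cubic coupling and the weight of the leading eigenmode of the spin correlations. Finally, we show that a critical Binder cumulant below 3 forces $z\ge (D+2-\eta)/2=2.6950(18)$ for the dynamic exponent.

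## I. INTRODUCTION

Nearly everything we know about the phase transition of the three-dimensional Edwards-Anderson model [1] comes from simulations. Finite-size scaling first showed that the transition is continuous [2]. Hasenbusch, Pelissetto and Vicari then brought corrections to scaling under control and verified universality [3]. The Janus Collaboration reached $L=40$ and obtained $T_c=1.1019(29)$, $\nu=2.562(42)$, $\eta=-0.3900(36)$ and $\omega=1.12(10)$, along with seven universal ratios [4]. An off-equilibrium study gave compatible exponents [5], and Ref. [4] remains the benchmark for new simulation codes [6].

Two of those ratios, $U_{111}$ and $U_{1111}$, involve closed chains of three and four replicas. They probe the matrix structure of the order parameter. In particular, $U_{111}$ measures the cubic vertex that governs the replica field theory [7,8]. To our knowledge, Ref. [4] contains the only high-precision determination of their critical values.

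Here we find the exact range that each of these two ratios can take once the more familiar cumulants $U_4$ and $U_{22}$ are known. Both published values fall outside it. The parameters of Ref. [4] therefore cannot all be correct as defined, and we obtain intervals that replace the two conflicting entries. Our work is analytical. It does not reduce the errors of $T_c$, $\nu$, $\eta$ or $\omega$, nor does it call those estimates into question.

We draw on three earlier ideas. Sinova *et al.* described spin-glass order through the spectrum of the spin correlation matrix [9], an approach continued by Hukushima and Iba [10]. Welch and Sidel'nikov bounded the moments of scalar products of random vectors in terms of the dimension of the space [11,12] (see also Ref. [13]). For us that dimension is the number of spins, so those bounds are too weak, and our main step is to derive one that depends on the spectrum instead. We then minimize over spectra with the symmetrization argument that Bollobás used for clique counts in graphs [14].

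Section II fixes the notation and lists the numerical input. Section III proves the spectral inequality. Section IV contains our main results: the bounds, their optimality and the comparison with Ref. [4] (see also the Appendix). Further critical parameters are treated in Sec. V, and Sec. VI concludes. Table I collects the numbers.

| Quantity | Lower bound | Upper bound | Ref. [4] |
|---|---|---|---|
| $U_{1111}^*$ | 0.5362(32) | 0.7681(16) | 0.4714(14) |
| $U_{111}^*$ | 0.4945(24) | 0.7343(15) | 0.4489(15) |
| Cubic coupling $g_3^*$ | 1.512(14) | 2.034(19) | – |
| Leading-mode weight $W^*$ | 0.6981(27) | 1 | – |
| Dynamic exponent $z$ | 2.6950(18) | – | – |

TABLE I. Bounds for the universality class of the three-dimensional Ising spin glass. The inequalities are exact, and the errors come only from the input in Eq. (5). We add errors linearly, which covers the least favorable correlation among the inputs.

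## II. MODEL, OBSERVABLES, INPUT

### A. Model and observables

The model has $V=L^D$ spins $s_x=\pm1$ on a periodic lattice, with

$$H=-\sum_{\langle x,y\rangle}J_{xy}s_xs_y .\tag{1}$$

The numerical input refers to $D=3$ and independent, equiprobable couplings $J_{xy}=\pm1$. Brackets denote the thermal average in one sample, and an overline denotes the average over samples. Replicas are independent configurations of the same sample, with overlaps $q^{ab}=V^{-1}\sum_xs_x^as_x^b$.

For each sample we define

$$m_k=\langle (q^{12})^k\rangle,\qquad c_3=\langle q^{12}q^{23}q^{31}\rangle,\qquad c_4=\langle q^{12}q^{23}q^{34}q^{41}\rangle .\tag{2}$$

The cumulants of Ref. [4] are

$$U_4=\frac{\overline{m_4}}{(\overline{m_2})^2},\qquad U_{22}=\frac{\overline{m_2^2}}{\overline{m_4}},\qquad U_{111}=\frac{(\overline{c_3})^{4/3}}{\overline{m_4}},\qquad U_{1111}=\frac{\overline{c_4}}{\overline{m_4}} .\tag{3}$$

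Jensen's inequality gives $1/U_4\le U_{22}\le1$. We shall also use the susceptibility $\chi=V\overline{m_2}$, the second-moment correlation length $\xi$, the ratio $R_\xi=\xi/L$, and the normalized thermal variance of $q^2$,

$$\Delta=\frac{\overline{m_4-m_2^2}}{(\overline{m_2})^2}=U_4(1-U_{22}).\tag{4}$$

### B. Numerical input

A star denotes the large-$L$ limit at $T_c$. We take from Ref. [4]

$$U_4^*=1.4899(28),\quad U_{22}^*=0.7681(16),\quad R_\xi^*=0.6516(32),\quad \eta=-0.3900(36).\tag{5}$$

These numbers serve only to evaluate the bounds. Sections III and IV assume nothing about the Hamiltonian. They require only that, in each sample, the replicas be independent and identically distributed.

## III. SPECTRAL ANALYSIS

Fix a sample and let $\phi_x=s_x/\sqrt V$, so that $q^{ab}=\phi^a\cdot\phi^b$. The matrix $C_{xy}=\langle\phi_x\phi_y\rangle$ is positive semidefinite and has unit trace. Let $\lambda_1\ge\lambda_2\ge\dots$ be its nonzero eigenvalues. Averaging over one replica at a time gives

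$$m_2=\operatorname{tr}C^2,\qquad c_3=\operatorname{tr}C^3,\qquad c_4=\operatorname{tr}C^4 .\tag{6}$$

The numbers $p_i=\lambda_i^2/m_2$ add up to one: $p_i$ is the share of mode $i$ in the susceptibility of the sample. We introduce

$$B=\frac{m_4}{m_2^2},\qquad S_3=\frac{c_3}{m_2^{3/2}}=\sum_ip_i^{3/2},\qquad S_4=\frac{c_4}{m_2^2}=\sum_ip_i^2 .\tag{7}$$

All our lower bounds follow from the single-sample inequality

$$\boxed{\,B\ \ge\ \sum_i\frac{3p_i}{1+2p_i}\,}\tag{8}$$

It says that the overlap can be much less Gaussian than $B=3$ only if a few modes dominate.

To prove Eq. (8), we write $\phi$ in the eigenbasis of $C$. Independence of the replicas gives

$$m_4=\sum_{i,j,k,l}\langle\phi_i\phi_j\phi_k\phi_l\rangle^2 .\tag{9}$$

Let $Y_i=\phi_i^2/\lambda_i$, so that $\langle Y_i\rangle=1$, and let $X_{ij}=\langle Y_iY_j\rangle$. We keep only the terms of Eq. (9) whose indices coincide in pairs:

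$$\frac B3\ge\frac13\sum_ip_i^2X_{ii}^2+\sum_{i\ne j}p_ip_jX_{ij}^2 ,\tag{10}$$

where the last sum runs over ordered pairs. For any real numbers $k_i$,

$$X_{ij}^2\ge2k_ik_jX_{ij}-k_i^2k_j^2,\qquad \tfrac13X_{ii}^2\ge2k_i^2X_{ii}-3k_i^4 .$$

When these are inserted in Eq. (10), the terms linear in $X$ add up to $2\langle(\sum_ip_ik_iY_i)^2\rangle$. This is at least $2(\sum_ip_ik_i)^2$, so

$$\frac B3\ge2\Big(\sum_ip_ik_i\Big)^2-\Big(\sum_ip_ik_i^2\Big)^2-2\sum_ip_i^2k_i^4 .\tag{11}$$

We now apply the identity $(\sum_ip_if_i)^2=\sum_ip_if_i^2-\frac12\sum_{i,j}p_ip_j(f_i-f_j)^2$ with $f_i=k_i$ and with $f_i=k_i^2$. Equation (11) becomes

$$\frac B3\ge\sum_ip_i\big[2k_i^2-(1+2p_i)k_i^4\big]+\frac12\sum_{i\ne j}p_ip_j(k_i-k_j)^2\big[(k_i+k_j)^2-2\big].\tag{12}$$

Choose $k_i=(1+2p_i)^{-1/2}$. The first sum is then $\sum_ip_i/(1+2p_i)$. For $i\neq j$, convexity and $p_i+p_j\le1$ give

$$k_i+k_j\ge2(1+p_i+p_j)^{-1/2}\ge\sqrt2 .$$

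Hence the second sum is nonnegative, and Eq. (8) is proved.

## IV. THE CRITICAL CUMULANTS

### A. The four-replica cumulant

For every integer $n\ge1$,

$$\frac{n^2+5n+2}{2n(n+1)}\,U_{22}-\frac{(n+2)(n+3)}{6n(n+1)}\ \le\ U_{1111}\ \le\ U_{22}.\tag{13}$$

In the $(U_{22},U_{1111})$ plane, the lower bounds form a convex broken line with vertices $\big(\frac{n+2}{3n},\frac{n+2}{3n^2}\big)$. Since $U_{22}^*>2/3$, the segment that matters in three dimensions is $n=1$:

$$\boxed{\,U_{1111}\ge2U_{22}-1\,}\tag{14}$$

The upper bound in Eq. (13) follows from $S_4\le1$. For the lower bound, let $w_n=1+2/n$ and

$$h(p)=2p^2+w_nw_{n+1}\frac{p}{1+2p}.$$

By Eq. (8), $2S_4+\frac13w_nw_{n+1}B\ge\sum_ih(p_i)$. We minimize this sum over the compact set of probability vectors with $V$ entries. Two entries with sum $\sigma$ and product $\pi$ contribute

$$2\sigma^2-4\pi+w_nw_{n+1}\Big[1-\frac{1+\sigma}{1+2\sigma+4\pi}\Big].$$

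At fixed $\sigma$, this is strictly concave in $\pi\in[0,\sigma^2/4]$, so it is minimal only at an endpoint. At a minimizer, therefore, any two positive entries are equal. If there are $\ell$ of them,

$$\sum_ih(p_i)=w_n+w_{n+1}-1+\frac{(w_\ell-w_n)(w_\ell-w_{n+1})}{w_\ell}.$$

The last term is nonnegative, because the integer $\ell$ cannot lie strictly between $n$ and $n+1$. Thus every sample obeys

$$2c_4+\tfrac13w_nw_{n+1}m_4\ge(w_n+w_{n+1}-1)\,m_2^2 .\tag{15}$$

Averaging over samples and dividing by $2\overline{m_4}$ yields Eq. (13).

### B. The three-replica cumulant

Let $\kappa=2\cos^2 40^\circ=1.173648\ldots$, and let $\rho\ge1$ be the solution of

$$\rho(\rho-1)=2\kappa(\kappa-1)\Delta .\tag{16}$$

Then

$$\boxed{\,\sqrt\rho\,(3-2\rho)\ \le\ (U_4U_{111})^{3/4}\ \le\ \sqrt{U_4U_{22}}\,}\tag{17}$$

The middle expression equals $\overline{c_3}/(\overline{m_2})^{3/2}$. The upper bound follows from $S_3\le1$ and the Cauchy-Schwarz inequality, $\overline{m_2^{3/2}}\le(\overline{m_2}\;\overline{m_2^2})^{1/2}$.

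For the lower bound, we first locate the point $(B,S_3)$ of a single sample. Let $c=1+1/\sqrt2$. Clearing denominators verifies the identities

$$\frac{3}{1+2y^2}=3-\frac{3y}{\sqrt2}+\frac{3y(1-\sqrt2y)^2}{\sqrt2\,(1+2y^2)},\tag{18}$$

$$\frac{3}{1+2y^2}=1+c(1-y)+(2-c)(1-y^2)(1-2y^2)+\frac{y(1-y)\,G(y)}{1+2y^2},\tag{19}$$

where $G(y)=c(1-2y)+4(2-c)y^3(1+y)$. The function $G$ is convex on $[0,1]$, and both $G$ and $G'$ vanish at $y=1/\sqrt2$. Hence $G\ge0$ on that interval.

We set $y=\sqrt{p_i}$, multiply by $p_i$ and sum over $i$. Since

$$\sum_ip_i(1-p_i)(1-2p_i)=6\sum_{i<j<k}p_ip_jp_k\ge0,$$

Eq. (8) gives

$$B\ge3-\frac{3S_3}{\sqrt2},\qquad B\ge1+c(1-S_3).\tag{20}$$

Together with $B\ge1$ and $S_3\ge0$, these conditions confine $(B,S_3)$ to a convex polygonal region. Its vertices are $(1,1)$, $(3/2,1/\sqrt2)$ and $(3,0)$.

Next, let $\mu=3\kappa(\kappa-1)=0.611406\ldots$ We claim that, for every $v>0$,

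$$v^4-3v^2+2vS_3+2\mu(B-1)\ge0 .\tag{21}$$

The left-hand side is affine and increasing in $B$ and $S_3$, so it suffices to check the three vertices. With $u=\sqrt\kappa$, the triple-angle formula gives $6u-4u^3=\sqrt2$. The values at the vertices are then, in order,

$$v(v-1)^2(v+2),\qquad (v-u)^2\big[v^2+2uv+3(\kappa-1)\big],\qquad \big(v^2-\tfrac32\big)^2+4\mu-\tfrac94 .$$

All three are nonnegative, which proves Eq. (21).

Finally, we choose $v=(\rho\,\overline{m_2}/m_2)^{1/2}$ in each sample, multiply Eq. (21) by $m_2^2/(\overline{m_2})^2$ and average:

$$\rho^2-3\rho+2\sqrt\rho\,(U_4U_{111})^{3/4}+2\mu\Delta\ge0 .$$

Equation (16) says that $2\mu\Delta=3\rho(\rho-1)$, and the lower bound in Eq. (17) follows.

### C. Optimality

At the values in Eq. (5), none of the four bounds can be improved using $U_4$ and $U_{22}$ alone. We show this by constructing ensembles of spin-flip-symmetric Ising distributions that approach them as $V\to\infty$. These ensembles need not come from a nearest-neighbor Hamiltonian.

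A sample of *type* $n$ is built as follows. Split the sites into $n$ equal blocks, and draw a unit vector $\mathbf e\in\mathbb R^n$ uniformly, as part of the thermal average. Given $\mathbf e$, let the spins be independent, with mean $\epsilon e_j$ in block $j$. By the law of large numbers, $q^{ab}\to(\epsilon^2/n)\,\mathbf e^a\cdot\mathbf e^b$. Therefore

$$B=\frac{3n}{n+2},\qquad S_3=\frac1{\sqrt n},\qquad S_4=\frac1n .\tag{22}$$

The parameter $\epsilon$ sets $m_2$. A common rescaling of all overlaps leaves Eq. (3) unchanged, so in a finite mixture of such samples we may prescribe the values of $m_2$ freely.

*Lower bound on $U_{1111}$.* Types $n$ and $n+1$ both saturate Eq. (15). Mixing them at equal $m_2$ traces out the $n$th segment of Eq. (13), with $U_4=1/U_{22}$. Adding samples with $\epsilon=0$ raises $U_4$ to any larger value, without changing $U_{22}$ or $U_{1111}$. The broken line is thus optimal whenever $U_{22}>1/3$.

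*Upper bounds.* Modify type 1 so that $\mathbf e$ is replaced by zero with thermal probability $1-\sqrt{U_{22}}$. Then $B=1/U_{22}$ and $S_3=S_4=1$. Mixing these samples with $\epsilon=0$ samples saturates both upper bounds.

*Lower bound on $U_{111}$.* Suppose that $\Delta\le1/2$, so that $\rho\le\kappa$. Let a fraction $f=\kappa(\rho-1)/[\rho(\kappa-1)]$ of the samples be of type 2 with $m_2=\rho/\kappa$, and let the rest be of type 1 with $m_2=\rho$. Then $\overline{m_2}=1$ and $\overline{m_4-m_2^2}=f\rho^2/(2\kappa^2)=\Delta$. Moreover, Eq. (21) is an equality in every sample.

In this ensemble the variance of $m_2$ is $(\rho-1)(1-\rho/\kappa)<0.0065$. We can raise it by any amount $K$ by adding a fraction $\delta\to0$ of type-1 samples with $m_2=\sqrt{K/\delta}$. In the limit, $\overline{m_2}$, $\overline{c_3}$ and $\Delta$ do not change. The bound is therefore optimal whenever $\Delta\le1/2$ and $U_4U_{22}\ge1.0065$. The critical values, $\Delta^*=0.3455$ and $U_4^*U_{22}^*=1.144$, satisfy both conditions.

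### D. Comparison with the simulations

The inequalities hold for every $L$ and $T$, so they pass to the critical limit. Equation (5) gives $\rho=1.12516$ and

$$0.5362(32)\le U_{1111}^*\le0.7681(16),\tag{23}$$

$$0.4945(24)\le U_{111}^*\le0.7343(15).\tag{24}$$

The published $U_{1111}^*=0.4714(14)$ lies below its bound by $0.0648(46)$. The published $U_{111}^*=0.4489(15)$ lies below its bound by $0.0456(39)$. These are discrepancies of 14 and of more than 11 error bars, even with all errors added linearly.

The extrapolation to infinite size is not responsible. The fits of Ref. [4] at the crossings of $R_\xi$ give

$$2U_{22}-1-U_{1111}=0.0648-0.102\,L^{-\omega}.$$

This exceeds $0.05$ throughout the fitted range $L\ge8$, whereas Eq. (14) forbids a positive value at any size.

By themselves, the inequalities do not tell us which entry is wrong. However, $U_4$ and $U_{22}$ have independent support. At the nearby point $R_\xi=0.63$, Ref. [3] finds $U_4=1.514(2)$ and $U_4U_{22}-1=0.148(1)$ (the latter combination is called $U_{22}$ there). Equation (5) gives $0.144$ for the same combination. To accommodate the published $U_{1111}^*$, it would have to drop to $0.096$. This strongly indicates that the two chain cumulants are the entries to be revised.

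We cannot identify the cause without the raw data. One possibility is a constant normalization factor in each estimator, which would cancel in the quotients used in the appendix of Ref. [4]. The fits that produced the quoted exponents and $T_c$ use neither cumulant.

## V. OTHER CRITICAL PARAMETERS

### A. The cubic coupling

The three-point susceptibility is $\chi_3=V^2\overline{c_3}$. It defines a dimensionless renormalized coupling on the periodic lattice,

$$g_3=\frac{\chi_3}{\chi^{3/2}\xi^{D/2}}=\frac{(U_4U_{111})^{3/4}}{R_\xi^{D/2}} .\tag{25}$$

Equation (17) confines its fixed-point value in this finite-size scheme to

$$1.512(14)\le g_3^*\le2.034(19).\tag{26}$$

### B. The leading eigenmode

Let $W=\overline{m_2^2p_1}\,/\,\overline{m_2^2}$. This is the share of the susceptibility carried by the leading mode, with each sample weighted by its squared susceptibility. Since $p_1\ge S_4$, Eq. (14) gives

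$$W\ge\frac{U_{1111}}{U_{22}}\ge2-\frac1{U_{22}},\qquad W^*\ge0.6981(27).\tag{27}$$

A single mode thus dominates already at $T_c$.

Now let $\Lambda=V\lambda_1$ be the largest eigenvalue of $\langle s_xs_y\rangle$. For $\theta>0$, let $P_\theta$ be the fraction of samples with $\Lambda^2>\theta V\chi$. Then

$$\overline{\Lambda^2}\le V\chi,\qquad P_\theta\ge\frac12\Big(\frac{3}{U_4+6\theta}-1\Big).\tag{28}$$

The first inequality follows from $\lambda_1^2\le m_2$. For the second, Eq. (8) implies $B\ge3/(1+2p_1)\ge3-6p_1$, that is, $m_4\ge3m_2^2-6m_2\lambda_1^2$. Define $I=1$ on the samples counted by $P_\theta$, and $I=3$ on the others, where $\lambda_1^2\le\theta\,\overline{m_2}$. Recalling that $m_4\ge m_2^2$, we have in every sample

$$m_4+6\theta\,\overline{m_2}\,m_2\ge I\,m_2^2 .$$

Averaging and applying the Cauchy-Schwarz inequality gives

$$U_4+6\theta\ge\frac{\overline{I\,m_2^2}}{(\overline{m_2})^2}\ge\frac1{\overline{I^{-1}}}=\frac3{1+2P_\theta},$$

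which is Eq. (28).

Whenever $U_4^*<3$, we may fix $\theta$ so that $P_\theta$ stays bounded away from zero. For $U_4\le3/2$, as indicated by Eq. (5), at least a quarter of the samples have $\Lambda>\sqrt{V\chi/12}$. Consequently $\overline\Lambda$ lies between two constant multiples of $\sqrt{V\chi}$. With $\chi\sim L^{2-\eta}$,

$$\overline\Lambda\sim L^{(D+2-\eta)/2}=L^{2.6950(18)} .\tag{29}$$

This is the exponent one would expect from scaling, but we have made no scaling assumption about the spectrum.

### C. The dynamic exponent

Consider heat-bath dynamics in which each spin is updated at unit rate. We use the standard variational argument [15]. The relaxation time of a sample is

$$\tau=\sup_F\frac{\langle F^2\rangle-\langle F\rangle^2}{\sum_x\langle\operatorname{Var}_xF\rangle},\tag{30}$$

where $\operatorname{Var}_x$ is the variance over $s_x$ with the other spins fixed.

Take $F=\sum_x\psi_xs_x$, with $\psi$ the normalized leading eigenvector. Spin-flip symmetry gives $\langle F\rangle=0$, so the numerator is $\Lambda$. The denominator is at most $\sum_x\psi_x^2=1$. Hence $\tau\ge\Lambda$.

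By Eq. (28), if $U_4^*<3$, a nonvanishing fraction of the critical samples have $\tau\ge\text{const}\times L^{(D+2-\eta)/2}$. In this sense,

$$z\ge\frac{D+2-\eta}{2}=2.6950(18).\tag{31}$$

With the input of Eq. (5), the bound applies to the upper quartile of $\tau$, so it does not rely on rare samples. It improves on the conventional bound $z\ge2-\eta=2.3900(36)$, although it remains far below the numerical value $z\approx6.8$ [5]. For mean-field scaling, $\chi\sim V^{1/3}$, the same argument gives $\tau\gtrsim V^{2/3}$. This matches the critical mixing exponent recently reported for the Sherrington-Kirkpatrick model [16].

## VI. CONCLUSIONS

We have derived a spectral inequality for the fourth moment of the overlap, and from it the optimal bounds on $U_{111}$ and $U_{1111}$ at the critical values of $U_4$ and $U_{22}$. The reference parameters of the three-dimensional Ising spin glass violate both lower bounds. Given the published $U_4^*$ and $U_{22}^*$, the two chain cumulants must lie in the intervals (23) and (24). The same inequality constrains the cubic coupling, the leading eigenmode and the dynamic exponent.

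The intervals are much wider than the error bars they replace. Narrowing them will require either further information about the model or a new measurement, for which Eqs. (14) and (17) provide an exact check at every lattice size.

## APPENDIX: AN ALTERNATIVE CHECK OF THE DISCREPANCY

Since our conclusion contradicts a published result, we give a short argument that is independent of Eq. (8). Consider the tensors

$$M_{ijkl}=\langle\phi_i\phi_j\phi_k\phi_l\rangle,\qquad N_{ijkl}=\tfrac13\,(C_{ij}C_{kl}+C_{ik}C_{jl}+C_{il}C_{jk}).$$

Contracting all indices gives

$$M\cdot M=m_4,\qquad N\cdot N=\tfrac13(m_2^2+2c_4),\qquad M\cdot N=\langle(\phi\cdot C\phi)^2\rangle\ge m_2^2 ,$$

where the last step uses $\langle\phi\cdot C\phi\rangle=m_2$. The Cauchy-Schwarz inequality $(\overline{M\cdot N})^2\le\overline{M\cdot M}\;\overline{N\cdot N}$ then yields

$$U_{1111}\ge\tfrac12U_{22}(3U_{22}-1).\tag{A1}$$

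This parabola passes through the vertices of the broken line (13). At the critical point it gives $U_{1111}^*\ge0.5009(29)$. That is weaker than Eq. (23), but it still excludes the published value by more than six combined error bars.
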